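\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\eps}{\epsilon}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Entropies of complex networks with deep hierarchical constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized degrees of a node are the numbers of walks of lengths
$1,\ldots,L$ that start from it. Their entropy in a sparse hidden variable
ensemble, i.e.\ their log-likelihood per node, has so far been calculated for
fixed $L$, and in general only implicitly. We evaluate it rigorously for
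typical networks when $L$ is large and may grow with the size $N$. To leading
order it equals $-\frac14\theta L^2\log L$, where $\theta$ is the fraction of
nodes in the giant component. This law holds up to the depth
$L_*=\sqrt{8\log N/\log\log N}$ and no further. At a constant multiple of $L_*$
the entropy saturates, and the generalized degrees then carry all but a
vanishing fraction of the information in the giant component.
\end{abstract}

\maketitle

\section{Introduction}

Entropy is the standard measure of how much a description reveals about the
object described \cite{CT}. In the study of complex networks it serves to
compare null models: one fixes some features of an observed network and asks how
likely a random network is to share them. This has been done for degree
sequences and degree correlations \cite{Bianconi,Annibale}. Bianconi, Coolen and
P\'erez Vicente \cite{BCP} treated a whole hierarchy of features, the
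generalized degrees $k_i^1,\ldots,k_i^L$, where $k_i^\ell$ counts the walks of
length $\ell$ from node $i$. For fixed $L$ and $N\to\infty$ they used steepest
descent to express the entropy $\Omega_L$ in a hidden variable ensemble through
a self-consistent equation, which they solved for regular graphs and for
examples with $L=1$. Later, Roberts and Coolen \cite{RC} gave an explicit
expression for $L=2$, subject to a conjecture. In probability theory, Bordenave
and Caputo \cite{BC} established the large deviations of the local neighbourhood
statistics of sparse random graphs, and such results have recently been extended
to block models \cite{SBM}. All these works concern depths that do not grow with
$N$. They do not tell us how fast the hierarchy of generalized degrees gains
information, or when it is exhausted.

A related question has been studied in graph theory. A dense random graph is
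determined by its full table of walk counts \cite{OT,LS}, and three walk counts
already distinguish its nodes \cite{VZ}. For bounded average degree,
reconstruction thresholds are known when complete neighbourhoods are observed
\cite{MR,DJM}, but these contain far more data than $L$ integers per node.

In this paper we calculate $\Omega_L$ for the generalized degrees of a typical
network, with $L\to\infty$ slowly or as a function of $N$. Let the giant
component have $\theta N$ nodes and $\mu N$ links, and put
$L_*=\sqrt{8\log N/\log\log N}$. We prove that
\begin{equation}
-\Omega_L=(1+o(1))\times
\begin{cases}
\frac14\theta L^2\log L & \text{for } 1\ll L\le L_*,\\[1mm]
\mu\log N & \text{for } L\ge \sqrt{\lceil c_+\rceil}\,L_*,
\end{cases}
\label{eq:main}
\end{equation}
where $c_+/N$ is the largest link probability. The first formula fails at
every fixed multiple of $L_*$ larger than one. Between the two ranges we obtain
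upper and lower bounds, but not the exact value. We also show that $L_*$ is the
sharp threshold at which the mere statistics of the generalized degrees acquire
a finite fraction of the information in the network. Unlike the formula of
\cite{BCP}, our results concern typical topologies and the leading order in $L$.

The factor $\log L$ has a simple origin. Long walks are dominated by rare nodes
of high degree \cite{BG,KS}, so that $\log k_i^\ell$ is about
$\frac12\ell\log\ell$, and the sum over $\ell$ is about $\frac14L^2\log L$. The
difficulty is to show that essentially all the digits of these $L$ numbers are
jointly random. For this we exchange subtrees that have the same closed walks,
an idea due to Schwenk \cite{Schwenk} (see also \cite{FKVZ}). Such exchanges act
linearly on the generalized degrees. We place them behind hubs with tuned
eigenvalues, separate their contributions by interpolation, and apply an
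inequality of Littlewood--Offord type \cite{Erdos,Rogozin}. The final step
resembles the peeling decoder of erasure codes \cite{LMSS}.

Section II contains the definitions. In section III we derive the asymptotic
entropy, which is stated in full as Theorem 4. Section IV discusses its
consequences and special cases, and section V concludes.

\section{Definitions and formulation of the problem}

\subsection{The hidden variable ensemble}

A network on $N$ nodes is a symmetric matrix $\bc$ with entries
$c_{ij}\in\{0,1\}$ and $c_{ii}=0$. Each node has a hidden variable $x_i$, drawn
independently from a distribution $p$ on a separable metric space. As in
\cite{BCP},
\begin{equation}
W(\bc|\bx)=\prod_{i<j}\Big[\frac cNQ(x_i,x_j)\Big]^{c_{ij}}
\Big[1-\frac cNQ(x_i,x_j)\Big]^{1-c_{ij}} .
\end{equation}
We assume that $Q$ is symmetric, continuous, and bounded above and below by
positive constants, and we put $c_+=c\sup Q$. Let $\rho$ be the largest
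eigenvalue of the operator $f\mapsto c\int Q(\cdot,y)f(y)p(dy)$. Its
eigenfunction $\varphi$ also lies between positive constants. We assume
$\rho>1$, which implies $c_+>1$.

We write $E$ for the number of links, and $e(S)$ for the number of links inside
a set $S$ of nodes. ``With high probability'' (whp) means with probability
tending to one, and asymptotic relations between random quantities hold in
probability. The letter $C$ denotes constants that may change from line to line
and do not depend on $L$ or $N$.

Locally the network resembles the random tree $T$ in which a node with hidden
variable $x$ has a Poisson process of children with intensity $cQ(x,y)p(dy)$.
Let $\Prob_x$ be the law of $T$ when the root has hidden variable $x$, and let
$\theta(x)$ be the probability that $T$ is infinite. We use three standard
facts.

(F1) The largest component $\cC$ has $(\theta+o(1))N$ nodes and $(\mu+o(1))N$
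links \cite{BJR}, where
\begin{equation}
\theta=\int p(dx)\,\theta(x),\qquad
\mu=-\int p(dx)\Big[1-\frac{\theta(x)}2\Big]\log[1-\theta(x)]>\theta>0 .
\end{equation}
For each $\delta>0$ there is a constant $s_0$ such that the set $V_0$ of nodes
in components larger than $s_0$ has whp at most $\delta N$ nodes outside $\cC$
\cite{BJR}.

(F2) The sum of the squared degrees is whp at most $C_0^2N$, with $C_0$
depending on the ensemble only. By the Cauchy--Schwarz inequality, any
$\delta N$ nodes then meet at most $C_0\sqrt\delta N$ links.

(F3) A ball of radius $o(\log N)$ can be coupled to coincide whp with $T$ cut at
that depth. There is also a pointwise bound. Suppose that at most $N^{1/4}$
nodes have been explored, and explore the neighbourhood of a further node among
the remaining ones. The probability of finding a given tree with at most
$N^{1/4}$ nodes is at most $1+o(1)$ times its probability for $T$. Indeed, at
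each step the unexplored hidden variables are independent, with density
$1+O(N^{-3/4})$ relative to $p$. A given family of $k$ children therefore has at
most $[1+O(N^{-3/4})]^{k+1}$ times its Poisson probability.

\subsection{Generalized degrees and their entropies}

The generalized degrees $\bk_i=(k_i^1,\ldots,k_i^L)$ are defined by
\begin{equation}
k_i^0=1,\qquad k_i^{\ell+1}=\sum_jc_{ij}k_j^\ell ,
\label{eq:rec}
\end{equation}
and their entropy \cite{BCP} is
\begin{equation}
\Omega_L=\Omega_L[\{\bk\}|\bx]=\frac1N\log\sum_{\bc'}W(\bc'|\bx)
\prod_i\delta_{\bk_i,\bk_i(\bc')} .
\end{equation}
Throughout, $\{\bk\}$ is the sequence observed in a network $\bc$ drawn from the
ensemble. The quantity $-N\Omega_L$ is the information carried by this sequence,
and it is nondecreasing in $L$.

When the hidden variables take finitely many values we also consider the second
entropy of \cite{BCP}, denoted $\Omega_L[P]$. Here only the number of nodes with
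each pair $(x,\bk)$ is prescribed. Let $\Pi$ be the number of distinct
rearrangements of $(\bk_1,\ldots,\bk_N)$. The number of those that respect the
hidden variables lies between $C^{-N}\Pi$ and $\Pi$, and they are all equally
likely. Hence
\begin{equation}
\Omega_L[P]=\Omega_L+N^{-1}\log\Pi+O(1).
\label{eq:twoentropies}
\end{equation}
Our results are expressed in terms of
\begin{equation}
\Lambda=\tfrac14L^2\log L,\qquad h=\Lambda/\log N .
\end{equation}
If $L$ is of order $L_*$, then $h=(1+o(1))(L/L_*)^2$.

\subsection{Description lengths}

Suppose that a discrete random object $Y$ has a prefix-free description of
length $B(Y)$, measured in natural units, so that $\sum_ye^{-B(y)}\le1$. The
values $y$ with $\Prob(y)<e^{-B(y)-N}$ have total probability at most $e^{-N}$.
Thus whp
\begin{equation}
-\log\Prob(Y)\le B(Y)+N .
\label{eq:barron}
\end{equation}
This is Barron's inequality \cite{Barron}. It also applies to conditional
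probabilities, if the conditioning data are available to the decoder.

\section{Asymptotic values of the entropy for deep hierarchies}

\subsection{Derivation of an upper bound by counting walks}

\stmt{Lemma 1} {\it Let $L\to\infty$ with $h$ bounded. Then whp, for all
$S\subset V_0$,
\begin{equation}
-N\Omega_L\le|S|\Lambda+[e(V_0)-e(S)]\log N+O(NL^2).
\label{eq:upper}
\end{equation}
For $S=\emptyset$ this holds for every $L$, with $O(N)$ as the last term.}

\pf Classify the walks of length $\ell\le L$ by their shape, i.e.\ label the
nodes in order of first visit. A shape with $v$ nodes and $e$ distinct links
occurs on average at most $N^v(c_+/N)^e$ times. There are at most
$(\ell+1)^\ell$ shapes, so those containing a cycle contribute $N^{o(1)}$ in
total.

In a tree shape each step goes to a new node, or towards the start, or away from
the start along a link already used. Steps of the third kind are no more
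numerous than those of the second. There are thus at most $\ell/2$ of them, each
with at most $L$ choices, and at most $3^\ell L^{\ell/2}$ tree shapes. By
Markov's inequality, whp
\begin{equation}
\sum_ik_i^\ell\le NB_\ell,\qquad B_\ell=2L^2(3c_+)^\ell L^{\ell/2},
\qquad \ell=1,\ldots,L .
\end{equation}

We now describe $\{\bk\}$. The sets $V_0$ and $S$ cost $O(N)$. So do the nodes
outside $V_0$, for each of which we name the isomorphism class of its rooted
component. For given $\ell$ the vector $(k_i^\ell)_{i\in S}$ has at most
$\binom{\lceil NB_\ell\rceil+|S|}{|S|}\le B_\ell^{|S|}e^{O(N)}$ possible values,
and $\sum_\ell\log B_\ell=\Lambda+O(L^2)$. Finally we list the
$m=e(V_0)-e(S)$ links of $V_0$ that are not inside $S$, at a cost
$m\log N+O(N)$. All links of the nodes in $V_0\setminus S$ are then known, and
their generalized degrees follow from (\ref{eq:rec}) by induction on $\ell$.
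Inequality (\ref{eq:barron}) gives the claim. For $S=\emptyset$ the bound on
walks is not needed. \done

\subsection{Reduction to a linear problem on trees}

In a finite tree with root $o$, let $|v|$ be the depth of $v$, and let $T_v$
consist of $v$ and its descendants. Let $r_v(z)$ and $g_v(z)$ be the generating
functions of the closed walks and of all walks that start at $v$ and stay in
$T_v$. Let $R_w(z)=\sum_\ell R_w^\ell z^\ell$ count the walks from $o$ to $w$.
Splitting walks at their visits to a node gives
\begin{equation}
r_v=\frac1{1-z^2\sum_ur_u},\qquad g_v=r_v\Big(1+z\sum_ug_u\Big),\qquad
R_w=z^{|w|}\prod_{v\in[o,w]}r_v ,
\label{eq:tree}
\end{equation}
where $u$ runs over the children of $v$ and $[o,w]$ is the path from $o$ to $w$.
This subsection and the next prove the following estimate, in which $T$ is cut
at depth $L$.

\stmt{Proposition 2} {\it There is a constant $\pi_0>0$ with the following
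property. For every $\eps\in(0,\frac1{20})$ and all large $L$ there is a set
$\cR_L$ of rooted trees such that, for all $x$ and every map $\Phi$ between
power series,
\begin{eqnarray}
\Prob_x[T\in\cR_L]&\ge&\pi_0,\label{eq:rich}\\
\Prob_x\big[T\in\cR_L,\ g_o\equiv\Phi(r_o)\bmod z^{L+1}\big]&\le&
e^{-(1-8\eps)\Lambda}.\label{eq:atom}
\end{eqnarray}}

We use the scales
\begin{equation}
b=\Big\lceil\frac L{(\log L)^{1/2}}\Big\rceil,\quad
D_0=\frac L{(\log L)^{5/4}},\quad D=\frac L{(\log L)^{9/8}},\quad
\lambda=\sqrt D,\quad M=\lceil\rho^{\eps L/2}\rceil .
\end{equation}

{\it Switches.} A switch is one of two rooted trees. In state 1 it is a path of
seven nodes, rooted at its middle. In state 0 the root has two children, of
which one is a leaf and the other carries two leaves. The sums over the children
of the root are
\[
\sum_ur_u=\frac{2-2z^2}{1-2z^2}\ \ \text{in both states},\qquad
\sum_ug_u=\frac{2+2z-2(1-\xi)z^2}{1-2z^2}\ \ \text{in state }\xi .
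\]
By (\ref{eq:tree}), changing a switch with root $w$ from state 0 to state 1
leaves $r_w$ unchanged and adds $2z^3r_w/(1-2z^2)$ to $g_w$.

{\it Resonators.} A resonator is a subtree $T_u$ of the following form. The node
$u$ is joined to a hub by a path of $b$ links without side branches. The
children of the hub are the root $w$ of a switch and $m$ further nodes. Of
these, $m'$ carry one leaf each and the others are leaves.

Deleting the hub leaves degrees at most 3. By interlacing, the adjacency matrix
of a resonator with large $m$ has one pair of eigenvalues $\pm\sqrt y$ with
$y\ge m$, and all others have modulus at most 3. The pole condition for closed
walks at the hub is the same in both states, and reads
\[
y=(m-m')+\frac{m'}{1-1/y}+2+O(1/y),\qquad\text{so that}\qquad
y=m+2+\frac{m'}m+O(1/m).
\]
For each integer $1\le j\le L/2$ we can therefore choose $m,m'$ such that
$y=D(1+j/L)+O(1/D)$. We call this the resonator of kind $j$ and write
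$\lambda_j=\sqrt y$. Since $D/L\gg1/D$,
\begin{equation}
D\le\lambda_j^2\le2D,\qquad|\lambda_i^2-\lambda_j^2|\ge\frac{D|i-j|}{2L}.
\label{eq:spacing}
\end{equation}
From now on we consider only the resonators of these kinds with
$|w|\le(1-2\eps)L$, and only their switches. Such a resonator is {\it clean} if
every node at distance less than $b$ from $[o,u]$ has degree at most $D_0$.

Let $\cR_L$ be the set of trees that have the following two properties when all
switches are put in state 0.
\begin{itemize}
\item There are at most $(2c_+)^L$ nodes, and all degrees are at most $L$.
\item For every kind $j$ and every integer $s\in[\eps L,(1-2\eps)L]$ there are
at least $M$ clean resonators of kind $j$ with $|w|=s$.
\end{itemize}

\noindent{\it Proof of (\ref{eq:rich}).} The expected number of nodes is at most
$(L+1)c_+^L$, and each has $L$ or more children with probability at most
$c_+^L/L!$. The first property therefore holds whp.

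The martingale $\rho^{-t}\sum_{|v|=t}\varphi(x_v)$ has increments of variance
$O(\rho^{-t})$. Apply the Paley--Zygmund inequality at
$t=\lceil\eps L/2\rceil$ and Doob's inequality thereafter. With probability at
least $2\pi_0$, a constant of the ensemble, every later generation $t\le L$ has
at least $\rho^t/C$ members.

The root of a resonator has a single child. The probability that a node is the
root of a resonator of kind $j$ thus lies between $p_j$ and $Cp_j$ for all
values of its hidden variable, where
$p_j\ge\exp[-O(b+D\log D)]=e^{-o(L)}$. Put $t=s-b-1$. By Chebyshev's inequality,
a generation with at least $\rho^t/C$ members contains at least $p_j\rho^t/C$
such roots, except with exponentially small probability.

Given the path to such a root, the branches that leave the path are independent
Poisson branching processes. The expected number of these resonators that are
not clean is hence at most
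\[
Cp_j\rho^t\,Lbc_+^b\,\Prob[\text{Poisson}(c_+)>D_0-2]=o(L^{-2})\,p_j\rho^t ,
\]
because $D_0\log D_0\gg b$. Markov's inequality and a union bound over $(s,j)$
show that whp they can be neglected. Finally $p_j\rho^t\gg M$, so the second
property holds with probability at least $2\pi_0-o(1)$. \done

Now condition on the tree and its hidden variables, with the switch roots marked
and their descendants erased. Resonators are disjoint, and changing a switch
neither creates nor destroys one. The states $\xi_w$ are therefore independent,
and each takes either value with probability at least $1/C$. The series $r_o$
and $R_w$, and the event $T\in\cR_L$, do not depend on the states. By
(\ref{eq:tree}) we have the exact linear relation
\begin{equation}
g_o=g_o\big|_{\xi=0}+\frac{2z^3}{1-2z^2}\sum_w\xi_wR_w .
\end{equation}
The event in (\ref{eq:atom}) thus prescribes the numbers
$\sum_w\xi_wR_w^\ell$ for all $\ell\le L-3$. It remains to bound the probability
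that they take prescribed values, for a tree in $\cR_L$.

\subsection{Solution of the linear problem}

We write $\cE$ for any quantity that is eventually smaller than $e^{-AL}$ for
every constant $A$. All estimates are uniform over $\cR_L$. We first show that
a clean resonator contributes an almost geometric sequence.

Take a clean resonator $T_u$ of kind $j$, with $|w|=s$. By (\ref{eq:tree}),
\[
R_w=z^sU(z)\tau(z),
\]
where $U$ is the product of the $r_v$ over the strict ancestors of $u$, and
$z^{b+1}\tau$ counts the walks from $u$ to $w$ in $T_u$. Both $U$ and $\tau$
are even series with constant term 1, and their indices $n$ below are even.

The spectral decomposition of the resonator gives
$\tau_n=\beta_j\lambda_j^n+\zeta_n$ with $|\zeta_n|\le3^{b+1+n}$ for $n\ge0$.
From $\tau_0=1$ we get $\beta_j\le C^L$. Walks that oscillate at the hub give
$\tau_{2L}\ge m^L$, and hence $\beta_j\ge C^{-L}$. For $n<0$ put $\tau_n=0$ and
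$\zeta_n=-\beta_j\lambda_j^n$. Then
\begin{equation}
C^{-L}\le\beta_j\le C^L,\qquad|\zeta_n|\le C^L\min(1,\lambda^n)
\quad\text{for }|n|\le L .
\label{eq:zeta}
\end{equation}

For $n\le L-s$, the coefficient $U_n$ is at most the number of walks of length
$|u|+n$ from $o$ to $u$. Exactly $n/2$ steps of such a walk lead away from $u$,
and a step towards $u$ involves no choice. At most $\binom L{n/2}D_0^{n/2}$ of
these walks stay at distance less than $b$ from $[o,u]$. Any other walk reaches
a node $v$ at distance $b$ from this path, and crosses, in the direction away
from $u$, each of the $b$ links that lead to $v$. Once $v$ and the times of
these crossings are given, these steps involve no choice either. There are thus
at most $(2c_+)^L3^LL^{n/2-b}$ such walks, and
\[
U_n\lambda^{-n}\le\binom L{n/2}\Big(\frac{D_0}D\Big)^{n/2}
+C^L\Big(\frac LD\Big)^{L/2}L^{-b}.
\]
The last term is at most $\exp[O(L\log\log L)-L\sqrt{\log L}]=\cE$. Since
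$D_0/D\to0$,
\begin{equation}
1\le\sum_{n\le L-s}U_n\lambda^{-n}\le e^{o(L)},\qquad
\sum_{\eps L/2<n\le L-s}U_n\lambda^{-n}=\cE .
\label{eq:U}
\end{equation}

Define the strength $a_w$ of the switch by
\begin{equation}
A_{s,j}=\beta_j\lambda_j^{-s},\qquad
a_w=A_{s,j}\sum_{n\le L-s}U_n\lambda_j^{-n},\qquad\text{so that}\quad
A_{s,j}\le a_w\le e^{o(L)}A_{s,j}.
\end{equation}
If $\ell-s$ is odd then $R_w^\ell=0$. If $\ell-s$ is even and $\ell\le L$, then
\[
R_w^\ell-a_w\lambda_j^\ell=\sum_{n\le L-s}U_n\zeta_{\ell-s-n}.
\]
By (\ref{eq:zeta}) and (\ref{eq:U}), the terms with $n\le\eps L/2$ add up to at
most $C^L\lambda^{\eps L/2}$ in modulus, and the others to at most
$\cE\lambda^{\ell-s}$. For even $\ell-s$ this proves
\begin{equation}
|R_w^\ell-a_w\lambda_j^\ell|\le\cE\lambda^{\ell-\sigma}\qquad
\text{whenever }\sigma\le s\text{ and }\sigma+\eps L\le\ell\le L .
\label{eq:geometric}
\end{equation}

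Next we separate the kinds. Let $\Delta$ be the smallest even integer with
$\lambda^\Delta\ge M^{(1+\eps)/2}$, so that
$\Delta=(1+\eps+o(1))\log M/\log L$. Let $\mathcal D$ be the set of depths
$s\in[\eps L,(1-2\eps)L]$ that equal 0 or 1 modulo $\Delta$, and put
\[
J_s=\big\lfloor\tfrac12[(1-2\eps)L-s]\big\rfloor .
\]
For each $s\in\mathcal D$ and $j\le J_s$, select $M$ clean resonators of kind
$j$ with $|w|=s$, and condition on the states of all other switches. Let
$\bar\xi_w$ be $\xi_w$ minus its mean. Let $Y_{s,j}=\sum_w\bar\xi_wa_w$, the sum
running over the $M$ switches selected for $(s,j)$.

Let $\ell_s$ be the least integer $\ge s+\eps L$ with the parity of $s$. Define
linear functionals on sequences $X=(X^\ell)$ by Lagrange interpolation:
\[
F_{s,j}(X)=\sum_{t=0}^{J_s-1}f_tX^{\ell_s+2t},\qquad
\sum_tf_ty^t=\lambda_j^{-\ell_s}\prod_{i\le J_s,\ i\ne j}
\frac{y-\lambda_i^2}{\lambda_j^2-\lambda_i^2}.
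\]
They involve only $\ell\le L-3$, and $F_{s,j}$ takes the value $\delta_{ij}$ on
the sequence $(\lambda_i^\ell)$ for $i\le J_s$. By (\ref{eq:spacing}),
\[
\sum_t|f_t|\lambda^{\ell_s+2t}\le\frac{(6L)^{J_s-1}}{(j-1)!\,(J_s-j)!}\le e^{12L}.
\]
Apply (\ref{eq:geometric}) with $\sigma=s$ to the selected switches of depth at
least $s$. There are at most $C^L$ of them, and all have kinds at most $J_s$.
We obtain
\begin{equation}
F_{s,j}\Big(\sum_{|w|\ge s}\bar\xi_wR_w\Big)
=Y_{s,j}+\sum_{s'}Y_{s',j}+O(\cE\lambda^{-s}),
\label{eq:peel}
\end{equation}
where $s'$ runs over the larger depths in $\mathcal D$ that have the parity of
$s$ and satisfy $J_{s'}\ge j$. In particular $s'\ge s+\Delta$.

Let $\mathcal H$ be the event that every $|Y_{s,j}|$ is at most $L^2\sqrt M$
times the largest strength in its sum. By Hoeffding's inequality, $\mathcal H$
fails with probability at most $2L^2e^{-2L^4}$. On $\mathcal H$,
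\[
\sum_{s'}|Y_{s',j}|\le L^3\sqrt M\,e^{o(L)}\lambda^{-\Delta}A_{s,j}=o(A_{s,j}).
\]
The last term of (\ref{eq:peel}) is also $o(A_{s,j})$, because
$A_{s,j}\ge C^{-L}\lambda^{-s}$.

The left side of (\ref{eq:peel}) is determined by the prescribed values and by
the switches of depth less than $s$. If the prescribed values are attained and
$\mathcal H$ holds, each $Y_{s,j}$ therefore lies in an interval of length
$A_{s,j}/2$ that is determined by these data. The Kolmogorov--Rogozin inequality
\cite{Rogozin} states that a sum of $M$ independent two-valued variables, with
gaps at least $A$ and both probabilities bounded below, falls in a given
interval of length $A/2$ with probability at most $C/\sqrt M$. We reveal the
switches in order of increasing depth and use the independence of the $Y_{s,j}$.
The probability of the prescribed values is then at most
\[
(C/\sqrt M)^{\sum_sJ_s}+2L^2e^{-2L^4},\qquad
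\sum_{s\in\mathcal D}J_s=(1+o(1))\frac{(1-3\eps)^2L^2}{2\Delta}.
\]
The first term is $\exp[-(1+o(1))(1-3\eps)^2\Lambda/(1+\eps)]$, and
$(1-3\eps)^2/(1+\eps)>1-7\eps$. This proves (\ref{eq:atom}) and completes the
proof of Proposition 2. \done

\subsection{Return to finite networks}

Let $L\to\infty$ with $h$ bounded, and fix $\eps$ and $\delta$. For fixed
integers $d$ and $t$ put $n=L-t-1$. Call a node {\it good} if
\begin{itemize}
\item its degree is less than $d$;
\item its ball of radius $3L$ is a tree with at most $(2c_+)^{3L}$ nodes;
\item at least $d$ of the nodes at distance $t$ from it have descendant trees
which, cut at depth $n$, belong to $\cR_n$.
\end{itemize}
In $T$, a nonempty generation with fewer than $m$ members is the last one with
probability at least $e^{-c_+m}$. The probability that generation $t$ is of this
sort therefore tends to zero as $t\to\infty$. By (\ref{eq:rich}) and (F3) we can
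choose $d$, and then $t$, so that the expected number of nodes in $\cC$ that are
not good is at most $\delta^2N$. With probability at least $1-\delta$ there are
then at most $\delta N$ of them.

For a set $I$ of nodes put $\bk(I)=\sum_{j\in I}(k_j^0,\ldots,k_j^{L-1})$. Let
$\mathcal L(I)$ be the list of all sets $I'$ of good nodes with
$\bk(I')=\bk(I)$. Since $k_j^0=1$, these sets have $|I|$ elements.

\stmt{Lemma 3} {\it All but $o(N)$ of the good nodes $i$ satisfy
\begin{equation}
|\mathcal L(I)|\le C^L+N^{|I|}e^{-(1-10\eps)\Lambda}
\label{eq:list}
\end{equation}
for every nonempty set $I$ of nodes within distance one of $i$.}

\pf At most $C^L$ members of $\mathcal L(I)$ lie within distance $3L$ of $i$.
Any other member $I'$ contains a node $u$ at a larger distance. Now $u$ is good
and $|I'|\le d$. So some node $v$ at distance $t$ from $u$ has its cut
descendant tree in $\cR_n$, and has no element of $I'$ in its subtree within the
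ball of radius $3L$ around $u$. Let $v^-$ be the parent of $v$.

Delete the link $v^-v$, and let $\mathcal B$ be the union of the balls of radius
$L$ centred at $i$ and at the elements of $I'$. Then $\mathcal B$ is disjoint
from the ball of radius $L$ around $v$. Otherwise a path of length at most $2L$,
avoiding the deleted link, would join $v$ to one of the centres. This path would
lie in the ball of radius $3L$ around $u$, which is a tree, and the centre would
belong to the subtree of $v$.

Restore the link, and let $t'\le t-1$ be the distance from $I'$ to $v^-$. Split
each walk that starts in $I'$ and ends in the subtree of $v$ at its last step
from $v^-$ to $v$. This gives
\begin{equation}
\sum_{j\in I'}\sum_\ell k_j^\ell z^\ell\equiv G_0(z)+zG_1(z)g_v(z)
\bmod z^{t'+n+2},
\label{eq:split}
\end{equation}
where $G_0$ counts the walks from $I'$ that end outside the subtree, and $G_1$
those that end at $v^-$. To this order a walk descends at most $n$ levels below
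$v$, so $g_v$ and $r_v$ may be taken for the subtree cut at depth $n$. The walks
counted by $G_0$ and $G_1$ enter the subtree only in closed excursions. Both
series are therefore determined by $\mathcal B$ and $r_v$.

Since $t'+n+2\le L$, the condition $\bk(I')=\bk(I)$ fixes the left side of
(\ref{eq:split}) in terms of $\mathcal B$ and $I$. The lowest term of $G_1$ has
order $t'$. The condition thus forces $g_v\equiv\Phi(r_v)\bmod z^{n+1}$, with a
map $\Phi$ determined by $\mathcal B$ and $I$.

To take expectations, fix $i$, $I'$, $u$ and the nodes of the path from $u$ to
$v$. The path is present with probability at most $(c_+/N)^t$. Given this,
explore $\mathcal B$ first and the tree below $v$ afterwards. There are at most
$2^d$ choices of $I$. By (F3) and (\ref{eq:atom}), each of them meets the above
conditions with probability at most $2e^{-(1-9\eps)\Lambda}$. Now sum over at
most $N^t$ paths and at most $qN^q$ choices of $(I',u)$ with $|I'|=q$. The
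expected number of such pairs $(I,I')$, counted when $i$ is good, is at most
$CN^qe^{-(1-9\eps)\Lambda}$. By Markov's inequality, $i$ is good and violates
(\ref{eq:list}) with probability at most $Ce^{-\eps\Lambda}$, which tends to
zero. \done

We call the good nodes that satisfy (\ref{eq:list}) {\it regular}.

\subsection{Final form of the asymptotic entropy formulas}

For an ordering $\prec$ of the nodes, let $d_i^\prec$ be the number of
neighbours of $i$ that come later than $i$.

\stmt{Theorem 4} {\it Let $N\to\infty$ and $L\to\infty$.

\noindent(a) If $\limsup h\le1$, then
$\Omega_L=-(\theta+o(1))\,\frac14L^2\log L$.

\noindent(b) If $h$ is bounded, then
\begin{equation}
\max_\prec\sum_{i\in\cC}\min(h,d_i^\prec)-o(N)\le-\frac{N\Omega_L}{\log N}
\le\min_{S\subset\cC}\big\{h|S|+e(\cC)-e(S)\big\}+o(N).
\label{eq:bounds}
\end{equation}

\noindent(c) If $\liminf h\ge\lceil c_+\rceil$, then
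$\Omega_L=-(\mu+o(1))\log N$.}

\pf In each case we let $N\to\infty$ first and $\eps,\delta\to0$ afterwards. The
upper bounds on $-\Omega_L$ follow from Lemma 1, (F1) and (F2), with $S=V_0$ in
(a), $S\subset\cC$ in (b), and $S=\emptyset$ in (c). We turn to the lower
bounds.

(a) Each of the $\Pi$ rearrangements of $\{\bk\}$ is realized by the same number
$\mathcal N$ of networks, all with $E$ links. Hence
$\Pi\mathcal N\le(N^2/2)^E/E!$. Also $e^{N\Omega_L}\le\mathcal N(c_+/N)^E$, so
that
\begin{equation}
-N\Omega_L\ge\log\Pi-c_+N/2 .
\label{eq:perm}
\end{equation}
Take $I=\{i\}$ in (\ref{eq:list}). Since $C^L=e^{o(\Lambda)}$ and
$\Lambda\le(1+o(1))\log N$, any one vector $\bk$ is shared by at most
$Ne^{-(1-11\eps)\Lambda}$ regular nodes. Permuting only the
$N_r\ge(\theta-3\delta)N$ regular nodes, we get
\begin{equation}
\log\Pi\ge\log N_r!-N_r\log\big[Ne^{-(1-11\eps)\Lambda}\big]
\ge(\theta-3\delta)(1-11\eps)N\Lambda-N .
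\label{eq:Pi}
\end{equation}
Together with (\ref{eq:perm}) this proves (a).

(b) Take a maximizing ordering and write $d_i=d_i^\prec$. We describe $\bc$ to a
decoder who knows $\{\bk\}$. Call a node {\it cheap} if it is regular and all
its neighbours are good. First we give the numbers $d_i$ and the sets of good
and of cheap nodes, at a total cost $O(N)$.

The ordering itself need not be given. The decoder repeatedly treats the
untreated node of lowest label whose number of unknown links equals $d_i$, and
learns these links. By induction, the number of unknown links of an untreated
node is $d_i$ plus the number of its untreated earlier neighbours. So a suitable
node always exists, and its unknown links lead exactly to the set $I$ of its
later neighbours. By (\ref{eq:rec}) the decoder can compute $\bk(I)$, and hence
the list $\mathcal L(I)$.

For a cheap node with $d_i>0$ we give the position of $I$ in this list. By
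(\ref{eq:list}) this costs at most
\[
\max(d_i-h,0)\log N+10\eps\Lambda+O(L).
\]
For the other nodes we name the elements of $I$, at a cost $d_i\log N$. At most
$2\delta N$ nodes of $\cC$ are not regular. By (F2), applied twice, the nodes of
$\cC$ that are not cheap meet $O(\delta^{1/4}N)$ links. Since $\sum_id_i=E$, the
total length is
\[
B\le\Big[E-\sum_{i\in\cC}\min(h,d_i)+O\big((\eps+\delta^{1/4})N\big)\Big]\log N ,
\]
with an implied constant that does not depend on $\eps$ or $\delta$. Now
$W(\bc|\bx)=e^{N\Omega_L}\Prob(\bc|\{\bk\},\bx)$ and
$W(\bc|\bx)\le(c_+/N)^E$. Inequality (\ref{eq:barron}) gives
$-N\Omega_L\ge E\log N-B-O(N)$, which proves (b).

(c) Pittel, Spencer and Wormald \cite{PSW} showed that, for $k\ge2$, the graph
$G(N,c_+/N)$ whp has no subgraph of minimum degree $k+1$ if
\begin{equation}
c_+<\min_{y>0}\frac y{\Prob[\text{Poisson}(y)\ge k]} .
\label{eq:core}
\end{equation}
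By Markov's inequality the right side exceeds $k$, so (\ref{eq:core}) holds for
$k=\lceil c_+\rceil$. Our network can be coupled to be a subgraph of
$G(N,c_+/N)$. Repeatedly removing a node of least degree therefore gives an
ordering with all $d_i^\prec\le k$. Apply (b) at a depth $L'\le L$ for which
$h\to k$. Its lower bound is $e(\cC)-o(N)$, and $-\Omega_L\ge-\Omega_{L'}$.
\done

Parts (a) and (c) give formula (\ref{eq:main}). The full network carries the
information $-\log W(\bc|\bx)=E\log N+O(N)$, of which the giant component
accounts for $(\mu+o(1))N\log N$. In regime (c) the description above specifies
all links of the giant component from $\{\bk\}$ with only $o(N\log N)$ further
units of information.

\section{Applications of the general result}

\subsection{Statistics of the generalized degrees}

Suppose that the hidden variables take finitely many values, and let
$L\to\infty$. For $h\le1$, Theorem 4(a) with (\ref{eq:perm}) and (\ref{eq:Pi})
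gives $\log\Pi=(\theta+o(1))N\Lambda$. The number $\Pi$ is nondecreasing in $L$.
It never exceeds $N^{|V_0|}e^{O(N)}$, because the nodes outside $V_0$ have a
bounded number of possible vectors $\bk$. Hence (\ref{eq:twoentropies}) becomes
\begin{equation}
\Omega_L[P]=\Omega_L+(\theta+o(1))\min(\Lambda,\log N).
\label{eq:stat}
\end{equation}

\stmt{Corollary 5} {\it The ratio $-\Omega_L[P]/\log N$ tends to zero if
$\limsup h\le1$. It is whp larger than a positive constant if $\liminf h>1$, and
it tends to $\mu-\theta$ if $\liminf h\ge\lceil c_+\rceil$.}

\pf The first and last claims follow from (\ref{eq:stat}) and Theorem 4. For the
second, order $\cC$ by decreasing distance from one of its nodes. Then
$d_i^\prec\ge1$ with one exception, and
$\sum_{i\in\cC}(d_i^\prec-1)=(\mu-\theta+o(1))N$. By (F2), at least $N/C$ nodes
have $d_i^\prec\ge2$. For fixed $1<h\le2$ the lower bound in (\ref{eq:bounds})
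thus exceeds $\theta N$ by at least $(h-1)N/C-o(N)$. Larger $h$ are covered by
the monotonicity of $\Omega_L$. \done

So $L_*$ is the sharp threshold at which the generalized degrees, stripped of
their node labels, begin to carry information of order $N\log N$. The final
value of this information is $\log N$ for each independent loop of the giant
component.

\subsection{Intermediate depths}

Let $h>1$ be fixed. In (\ref{eq:bounds}), take for $S$ the giant component
without its leaves. Each omitted leaf lowers the upper bound by $h-1$. By (F1)
and (F3) the leaves form a positive fraction of $\cC$, so $-\Omega_L/\Lambda$
stays below $\theta$ by a positive constant. The range of Theorem 4(a) therefore
cannot be enlarged. The choice $S=\cC$ shows that the entropy is not yet
saturated when $h<\mu/\theta$.

The upper bound in (\ref{eq:bounds}) is the densest subgraph functional studied
by Anantharam and Salez \cite{AS}. By the max-flow min-cut theorem it has the
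same form as the lower bound, except that each link may be shared freely between
its two ends, and need not be assigned to the earlier one. We expect the upper
bound to be the true value for all $h$, but we have not proved this.

\subsection{The Erd\H{o}s--R\'enyi ensemble}

For $Q=1$ and $c>1$ we have $c_+=c$, $\theta=1-e^{-c\theta}$ and
$\mu=c\theta(1-\theta/2)$. To leading order, the depth $L_{\rm sat}$ at which
the entropy saturates obeys
\begin{equation}
\sqrt{c(1-\theta/2)}\;L_*\le L_{\rm sat}\le\sqrt{\lceil c\rceil}\;L_* .
\end{equation}
The ratio of these bounds tends to $\sqrt2$ for large $c$. On the right,
$\lceil c\rceil$ may be replaced by any $k\ge2$ that satisfies (\ref{eq:core}).
For instance, $L=\sqrt2\,L_*$ suffices for all $1<c<3.35$.

\subsection{Fitting with a different ensemble}

All networks with the observed degrees have the same number $E=O(N)$ of links.
Each has probability $N^{-E}e^{O(N)}$ in any ensemble whose kernel is bounded
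above and below by positive constants. If the observed sequence is evaluated in
another such ensemble, $\Omega_L$ thus changes by $O(1)$ only, uniformly in $L$.
Theorem 4 remains valid for this mismatched entropy, with the values of
$\theta$, $\mu$ and $c_+$ of the ensemble that produced the network. The
divergent part of the entropy therefore cancels when two candidate ensembles are
compared.

\section{Conclusions}

We have calculated the entropy of the generalized degrees of a typical sparse
network when the hierarchy is deep. It follows the law
$-\frac14\theta L^2\log L$, in which the ensemble enters only through the size
of the giant component, up to the sharp depth
$L_*=\sqrt{8\log N/\log\log N}$. At a constant multiple of $L_*$ it saturates.
Walks much shorter than the typical distance between nodes, which is of order
$\log N$, thus carry almost all the information in the giant component.

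The exact entropy between $L_*$ and saturation remains open. It would also be
interesting to treat unbounded kernels and scale-free degrees, where hubs are
far more frequent and a different growth law should be expected.

\end{document}
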